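# The Exact Price of Jamming, with and without Collision Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

We study contention resolution on a multiple access channel where an adaptive adversary injects $n$ players and jams $J$ slots. A robust protocol keeps the channel occupied for $\alpha n+\beta J$ slots in expectation. We ask how small $\alpha$ and $\beta$ can be.

With collision detection, $\beta$ can be taken arbitrarily close to $1$, and the optimal $\alpha$ for large backlogs then tends to exactly $e$. Thus the best throughput per unjammed slot that can be guaranteed at every jamming rate is $1/e$. The impossibility result covers all protocols, even those that know $n$, share a clock and put control bits in their packets.

Without collision detection, the threshold for $\beta$ is exactly $2$. For every $\beta>2$, an expected $O(n)+\beta J$ slots suffice. For every $\beta<2$, the term $O(n)$ must be replaced by $\Omega(n\log\log n)$. Constant expected throughput therefore survives the jamming of any fraction of the slots below one half, and of no fraction above one half.

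## 1 Introduction

In contention resolution, anonymous players compete for a resource that serves one of them at a time. Bender, Kopelowitz, Kuszmaul and Pettie [4] asked whether the players need collision detection in order to use the resource at a constant rate. They showed that on an undisturbed channel they do not, and that jamming creates an obstacle. This paper determines sharp limits on the throughput of a jammed channel, under both kinds of feedback.

**The channel and the adversary.** Time is divided into slots. Each player has one packet and runs the same protocol with private random bits. There is no global clock. A slot is *clear* if it is not jammed. A clear slot with exactly one broadcaster is a *success*, and that player leaves. A clear slot with no broadcaster is *silent*. Every other slot is *noisy*. With collision detection, players learn which of the three outcomes occurred. Without it, they learn only whether there was a success.

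Before each slot, the adversary chooses how many players arrive and whether to jam. It knows who broadcast in each earlier slot, but not who will broadcast in this one. This is the adaptive adversary of [11], and it is no stronger than that of [2]. A *batch* is a set of players that all arrive in slot $1$.

**Metrics.** A slot is *active* if some player is present. Among the first $T$ slots, let $n_T$ count the arrivals, $A_T$ the active slots and $J_T$ the jammed active slots. We seek bounds of the form
$$\mathbb E[A_T]\le \alpha\,\mathbb E[n_T]+\beta\,\mathbb E[J_T].$$
Here $1/\alpha$ corresponds to the implicit throughput of [4]. The bound gives constant throughput as long as the jammed fraction stays below $1/\beta$. To tolerate every jamming rate, we must be able to take $\beta$ close to $1$, and then $1/\alpha$ is the throughput per clear slot. To separate throughput from start-up costs, we also use $A_T^K$, the number of slots with at least $K$ players present.

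**Existing protocols and lower bounds.** With collision detection, constant throughput under jamming was obtained by Awerbuch, Richa and Scheideler [1] for a fixed set of stations, and by Bender, Fineman, Gilbert and Young [3] for adversarial arrivals. Chang, Jin and Pettie [6] reached throughput $1/e-\varepsilon$, excluding $O(J)$ wasted slots.

We know of no earlier proof that $1/e$ is optimal among unrestricted protocols. Without jamming it is not optimal. Splitting algorithms exceed it on batches [10], and they reach $0.487$ on Poisson arrivals [8], where the best published upper bound we know of is $0.568$ [15].

Without collision detection, [4] proves that a jammer prevents constant throughput with probability $1-o(1)$. Chen, Jiang and Zheng [7] show that the best high-probability throughput over $T$ slots is $\Theta(1/\log T)$ when a constant fraction is jammed. Jiang and Zheng [11] obtain high-probability bounds of $O(n\log n+J)$ in general and $O(n+J)$ for a batch. These results leave open whether adversarial arrivals allow constant *expected* throughput, which is the guarantee of [3]. They also leave open how much jamming can be tolerated.

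**Our results.** Our main result is that $1/e$ is optimal. For every $\gamma>0$, an adversary that leaves each slot clear with at least constant probability can force any protocol to use $(e-\gamma)n-O(1)$ clear slots on a batch (Theorem 3). A simple protocol matches this under adversarial arrivals, with $\alpha=e+8\varepsilon$ and $\beta=1+\varepsilon$ for $A_T^K$ (Theorem 1).

Without collision detection, every $\beta>2$ is achievable with a constant $\alpha$ (Theorem 2). No $\beta<2$ is achievable, even for batches (Theorem 4). So collision detection raises the tolerable jamming rate from exactly $1/2$ to $1$.

Theorem 3 concerns heavy jamming and does not determine the capacity of the unjammed channel. Both impossibility results use the adversary's knowledge of past broadcasts. The adversaries of [4, 7] observe only successes.

**Additional related work.** Classical capacity bounds use entropy (Pippenger [14]) or a genie who discloses some of the players (Molle [13]). The proof of Theorem 3 uses versions of both ideas. Acknowledgment-based protocols, in which players do not listen to the channel, are treated in [5, 9].

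**Paper outline.** Section 2 explains the ideas. Section 3 defines the two protocols, and Section 4 collects probabilistic tools. Sections 5 and 6 analyze the protocols. Sections 7 and 8 prove the impossibility results and depend only on Section 4.

## 2 Technical Overview

**Why $1/e$ can be beaten without jamming.** If many independent players broadcast with small probabilities, the number of broadcasters is nearly Poisson, and the success probability is at most about $1/e$. Feedback creates dependence that a protocol can exploit. For example, a collision often identifies a set with exactly two players. Random jamming does not erase this information, because a long run of noise is still evidence of a collision.

**A jammer that keeps the players independent.** Suppose player $i$ broadcasts with odds $w_i$, and put $G=\prod_i(1+w_i)$. A clear slot is silent with probability $1/G$ and is a success for $i$ with probability $w_i/G$. Let the adversary leave the slot clear with probability $\delta G$. Then silence has probability $\delta$, and $i$ succeeds with probability $\delta w_i$, *whatever the other players do*.

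The players should therefore stay nearly independent. If $N$ independent players have mean odds $m/N$, successes occur at rate $\delta m$, while clear slots occur at rate
$$\delta(1+m/N)^N\approx\delta e^m\ge e\cdot\delta m .$$

Two difficulties remain. The odds may be infinite, and a protocol might accumulate small dependencies over time. We smooth the odds, and we compare the whole execution with a reference measure under which independence is exact. The comparison costs only $u^2$ in a typical slot that is clear with probability $u$. This is negligible relative to the number of clear slots.

**Why one half is the threshold.** Without collision detection, the adversary can make a small batch and a large batch produce identical feedback. In each slot it jams whichever is more likely to succeed, just enough to equalize the two probabilities. It also adds a little random jamming. One of the two batches is then jammed at most about half the time. The work is to show that the small batch lasts for $\Omega(n\log\log n)$ slots.

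In the other direction, the protocol of [4] splits the slots by parity into two channels. With suitable constants, stopping it requires jamming almost all of one channel.

## 3 Protocol Components

Fix $\varepsilon\in(0,1/10]$. Both protocols use fresh coins in every slot.

### 3.1 The Protocol with Collision Detection

This protocol uses multiplicative updates, as in [6]. It balances silences against successes, as in [1].

**Definition 1.** In the *odds protocol*, let $\eta=\varepsilon^3$. A player arrives with weight $w=\varepsilon^5$ and broadcasts with probability $w/(1+w)$. It multiplies $w$ by $e^{\eta}$ after silence, by $e^{-\eta}$ after a success, and by $e^{-\varepsilon\eta}$ after noise.

### 3.2 The Protocol without Collision Detection

This is a variant of the three-phase protocol of [4], which is also the framework of [7]. What is new is its analysis.

**Definition 2.** In the *parity protocol*, let $c=2/\varepsilon$ and $d=16/\varepsilon$. A player has a mode and a clock $\tau=1,2,\dots$, which restarts when the mode changes. It arrives in the first of these modes:

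1. **New.** Broadcast with probability $\min(1/2,c/\tau)$. After any success, become waiting.
2. **Waiting.** If $\tau$ is odd, broadcast with probability $\min(1/2,c/\tau)$. After a success at an odd $\tau$, become working.
3. **Working.** Broadcast with probability $1/\tau$ if $\tau$ is even, and $\min(1/2,\,d\ln(\tau+1)/\tau)$ if $\tau$ is odd. After a success at an odd $\tau$, restart the clock.

**Epochs.** We divide the active slots into epochs and number the slots of each epoch $t=1,2,\dots$. Odd slots are *control slots* and even slots are *data slots*. An epoch that begins with an arrival to an empty system ends at its first success. Every other epoch ends at its first control success, or when the system empties.

**Basic properties.** The following hold by induction on the successes.

- In slot $t$, working players have clock $t$, and all other clocks are at most $t$. Waiting players' clocks have the parity of $t$.
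- Players become working only between epochs. Each player is non-working in at most two epochs.
- Every new player arrived after the latest success.

## 4 Preliminaries

Fix a past, consisting of all arrivals, broadcasts, feedback and coins of the adversary. The players' random seeds that are consistent with it form a product set. Conditional on the past, the players therefore broadcast independently. Each player's probability $q_i$ depends only on its own earlier broadcasts and the feedback it has heard. The *contention* is $y=\sum_iq_i$.

**Lemma 1.** *The probability of no broadcaster is at most $e^{-y}$. The probability of exactly one is at most $2e^{-y/2}$, and it is at least $y4^{-y}$ if all $q_i\le1/2$.*

*Proof.* Use $1-q\le e^{-q}$, and $1-q\ge4^{-q}$ for $q\le1/2$. For the second bound, $\sum_iq_ie^{-(y-q_i)}\le ye^{1-y}\le2e^{-y/2}$. ∎

**Lemma 2.** *Starting at a stopping time, let $h$ be the sum of the conditional success probabilities up to and including the next success. Then $\mathbb E[h^2]\le6$.*

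*Proof.* Let $h_t$ be the partial sum. Since $(1-p)e^p\le1$, the process $e^{h_t}\mathbf 1[\text{no success yet}]$ is a supermartingale. The last term of $h$ is at most $1$, so the maximal inequality gives $\Pr[h>s]\le e^{1-s}$. Integrating gives $\mathbb E[h^2]\le2e$. ∎

We also use the Mecke formula [12, Theorem 4.1]. If $\omega$ is a Poisson process of intensity $m$ on $[0,1]$, then for measurable $S\subseteq[0,1]$ and $F\ge0$,
$$\mathbb E[\omega(S)F(\omega)]=m\int_S\mathbb E[F(\omega+x)]\,dx .$$
Here $\omega(S)$ counts the points in $S$, and $\omega+x$ is $\omega$ with the point $x$ added.

## 5 Analyzing Throughput with Collision Detection

**Theorem 1.** *Let $K=\lceil2\varepsilon^{-6}\rceil$. For every adversary and every $T$, the odds protocol satisfies*
$$\mathbb E[A_T^K]\le(e+8\varepsilon)\,\mathbb E[n_T]+(1+\varepsilon)\,\mathbb E[J_T].$$
*The same bound holds for $\mathbb E[A_T]$ after adding $O_\varepsilon(1)$ for each slot in which players arrive.*

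Let $W$ be the total weight of the players present. In a clear slot, let $p_0,p_1,p_2$ be the probabilities of zero, one and at least two broadcasters. Then
$$p_1=Wp_0,\qquad p_2\le(e^W-1-W)p_0 .$$
Let $Z$ count the clear slots with at least two broadcasters among the first $T$ slots.

**Lemma 3.** $\mathbb E[Z]\le(e-2+5\varepsilon)\,\mathbb E[n_T]$.

*Proof.* Let $\psi$ vanish on $(-\infty,0]$ and have derivative $\min(1,x/\varepsilon)$ at $x\ge0$. Put $\Phi=\psi(\ln W)/(\varepsilon\eta)$, with $\Phi=0$ for an empty system. The function $\psi(\ln W)$ is $1$-Lipschitz in $W$, so an arrival raises $\Phi$ by at most $\varepsilon$. Jammed slots and departures do not raise it.

Let $s=\psi'(\ln W)$. Since $\psi'$ is $(1/\varepsilon)$-Lipschitz, the change in $\Phi$ is at most

- $s/\varepsilon+\varepsilon/2$ after silence,
- $-s/\varepsilon+\varepsilon/2$ after a success,
- $-s+\eta/2$ after noise.

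If $s>0$, then $W>1$ and $p_0\le p_1$. Silence changes $\Phi$ only if $W>e^{-\eta}$, and then $p_0\le2p_1$. Hence in a clear slot
$$\mathbb E[\Delta\Phi]\le\tfrac32\varepsilon p_1-sp_2+\tfrac\eta2p_2 .$$
If $s<1$, then $W<e^\varepsilon$, which gives $p_2\le(e-2+2\varepsilon)p_1$. In every case, therefore,
$$(1-\eta/2)p_2+\mathbb E[\Delta\Phi]\le(e-2+3.5\varepsilon)p_1 .$$
Sum over the slots, using $\Phi\ge0$ and the fact that there are at most $n_T$ successes. This gives $(1-\eta/2)\mathbb E[Z]\le(e-2+4.5\varepsilon)\mathbb E[n_T]$, which implies the lemma. ∎

*Proof of Theorem 1.* It remains to count silent active slots. Keep a counter $D$, initially $0$, and update it in active slots. A success adds $1$ and noise adds $\varepsilon$. Silence subtracts $1$ if $D\ge1$. Otherwise it leaves $D$ unchanged and is called *free*.

At most $n_T+\varepsilon(Z+J_T)$ silences are not free. When $W\ge1/\varepsilon$ we have $p_0\le\varepsilon p_1$, so the expected number of free silences with $W\ge1/\varepsilon$ is at most $\varepsilon\mathbb E[n_T]$. Call the other free silences *idle*. By Lemma 3, the expected number of active slots that are not idle is at most
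$$(2+\varepsilon)\mathbb E[n_T]+(1+\varepsilon)\mathbb E[Z+J_T]\le(e+8\varepsilon)\mathbb E[n_T]+(1+\varepsilon)\mathbb E[J_T].$$

By induction, a player that has heard $j$ free silences has weight at least $\varepsilon^5e^{\eta(j-D)}$. If $D<1$ and $K$ players are present, this gives $W\ge1/\varepsilon$. So no slot counted by $A_T^K$ is idle. The same weight bound shows that at most $2+\eta^{-1}\ln\varepsilon^{-6}$ idle slots occur from one arrival slot until the next. ∎

## 6 Analyzing Throughput without Collision Detection

**Theorem 2.** *For every adversary and every $T$, the parity protocol satisfies*
$$\mathbb E[A_T]\le O_\varepsilon(1)\cdot\mathbb E[n_T]+\frac{2}{1-5\varepsilon}\,\mathbb E[J_T].$$

Fix an epoch, cut it off at time $T$ if necessary, and condition on the past at its start. Let $N$ be its initial number of working players. Let $L$ be its length, $S$ its number of successes, and $k$ the number of players that are non-working at some time in it. Let $\chi$ indicate that it is cut off. Write $x_t$ for the contention of the non-working players in slot $t$. In this section, $C$ denotes constants that depend only on $\varepsilon$.

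We treat the late, middle and early parts of the epoch in turn.

**Lemma 4.** *The expected number of clear control slots with $t>4dN$ is at most $2\varepsilon\mathbb E[L]+C\,\mathbb E[1+k]$.*

*Proof.* Call slot $t$ *congested* if $x_t>\frac14\ln(t+1)$. A non-working player runs at most two clocks in the epoch, so $\sum_tx_t\le2ck(1+\ln L)$. A congested slot with $t>\sqrt L$ has $x_t\ge(1+\ln L)/16$. The number of congested slots is thus at most
$$32ck+\sqrt L\le32ck+\varepsilon L+1/\varepsilon .$$

Now take an uncongested clear control slot with $t>\max(4dN,2c)$. Working players contribute at most $\frac14\ln(t+1)$ to its contention, and every player present contributes at least $c/t$. The contention lies in $[c/t,\frac12\ln(t+1)]$. The function $y4^{-y}$ is minimized at an endpoint of this interval. So once $t$ exceeds a constant, Lemma 1 gives success probability at least $c/(2t)=1/(\varepsilon t)$.

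A control success ends the epoch, so
$$L\ge\sum_{t\text{ odd}}t\cdot\mathbf 1[\text{slot $t$ of the epoch is a success}].$$
Taking expectations, there are at most $\varepsilon\mathbb E[L]+C$ such uncongested slots in expectation. ∎

**Lemma 5.** *The expected number of clear data slots with $N<t\le4dN$ is at most $C\,\mathbb E[1+k+S]$.*

*Proof.* If some such slot has fewer than $N/2$ working players, then $S>N/2$. So there are at most $8dS$ slots of that kind. Call the others *live*. In a live slot the working contention lies in $[1/(8d),1]$, and the success probability is at least $4^{-x_t}/(32d)$. Only new players contribute to $x_t$.

Cut the epoch after each success, obtaining at most $S+1$ pieces. Suppose a piece has $u$ live slots and $a$ arrivals, with $u>4ca$. Each new player in the piece arrived during it, and contributes at most $c(1+\ln u)$ in total to the live slots. The mean of $x_t$ over these slots is thus at most $(1+\ln u)/4$. By convexity, the sum $h$ of the success probabilities in the piece satisfies
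$$h\ge\frac{u\,4^{-(1+\ln u)/4}}{32d}\ge\frac{\sqrt u}{64d}.$$
So every piece has $u\le4ca+(64dh)^2$. Apply Lemma 2 at the start of each piece and sum. ∎

**Lemma 6.** $N\le\varepsilon\mathbb E[L]+C\,\mathbb E[1+S+N\chi]$.

*Proof.* We may assume that $N$ exceeds a large constant. Suppose that $S<N/2$, $\chi=0$ and $L<2N/\varepsilon$. Then there was a control success at some $t<2N/\varepsilon$ with more than $N/2$ working players.

Any such slot has contention at least $4\ln N$, and hence success probability at most $2/N^2$. By a union bound, the supposition has probability at most $4/(\varepsilon N)\le1/2$. When it fails, $N\le2S+N\chi+\varepsilon L/2$. Take expectations. ∎

*Proof of Theorem 2.* Let $J$ count the jammed slots of the epoch, and let $U$ count the clear slots covered by Lemmas 4 and 5. The length of an interval is at most one more than twice its number of slots of a given parity. Applying this to the middle and late parts gives $L\le N+2J+2U+2$. The three lemmas yield
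$$(1-5\varepsilon)\mathbb E[L]\le2\mathbb E[J]+C\,\mathbb E[1+k+S+N\chi].$$
Sum over the epochs. Each epoch ends with a success, except possibly the last, which then leaves a player behind. So there are at most $n_T$ epochs. The sums of $k$, $S$ and $N\chi$ are at most $2n_T$, $n_T$ and $n_T$. ∎

## 7 The Power of Jamming with Collision Detection

In this section the protocol is arbitrary. It may depend on the batch size, and a successful packet may carry finitely many control bits that everyone hears.

**Theorem 3.** *For every $\gamma\in(0,1)$ there are $\delta>0$ and $K_0$ with the following property. For every protocol and all $n\ge K\ge K_0$, some adversary injects a batch of $n$ players and*

- *leaves every slot clear with conditional probability at least $\delta$;*
- *jams only when at least $K$ players are present;*
- *forces, in expectation, at least $(e-\gamma)(n-K)$ clear slots with at least $K$ players present.*

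**Corollary 1.** *Let $\alpha(\varepsilon)$ be the infimum of those $\alpha$ for which some protocol and some constant $K$ satisfy*
$$\mathbb E[A_T^K]\le\alpha n+(1+\varepsilon)\mathbb E[J_T]+o(n),$$
*uniformly over $T$ and over adversaries that inject at most $n$ players. Then $\alpha(\varepsilon)\to e$ as $\varepsilon\to0$.*

### 7.1 The Adversary

**Constants.** Put $\eta=\gamma/40$, $\lambda=1/e+3\eta$ and $z=\eta/4$. Suppose each of $k$ items is marked independently with probability $1-z$, and let $\pi_k$ be the probability that at most one is marked. Then $\pi_0=\pi_1=1$, and
$$k\pi_k\le k^2z^{k-1}\le\eta\qquad(k\ge2).\tag{1}$$
Since $(\lambda-2\eta)e>1$, we can choose $r\ge2$ and then $K_0>r^2$ so that
$$(\lambda-2\eta)\Big(1-\frac{r^2}{K_0}\Big)\sum_{j<r}\frac1{j!}\ge1 .\tag{2}$$
Define $f(k)=k-\lambda/\pi_k$ for $0\le k\le r$, and $f(k)=0$ for $k>r$. By (1),
$$\pi_kf(k)\ge k\pi_k-\lambda\qquad\text{for all }k.\tag{3}$$
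Finally, let $F=\max_k|f(k)|$ and set
$$\theta=\min\Big(1,\frac1F,\frac\eta{F^2}\Big),\quad M=2\ln\frac9{\theta\eta},\quad\Gamma=e^{M/z^4},\quad\delta=\min\Big(\frac{\theta\eta}{5\Gamma},(\theta\eta)^2\Big).$$

**Hidden players and the record.** The adversary regards each player as *hidden* or *exposed*. All are hidden at first. It will declare some clear slots *disclosed*, and the hidden broadcasters of such a slot become exposed. This is bookkeeping, of which the players see nothing. When fewer than $K$ players are hidden, the construction stops and there is no more jamming.

Let $x=(x_i)$ list the past broadcasts of the $N$ hidden players. The *record* $R$ contains, for each past slot:

- its type, defined below, and whether it was disclosed;
- the names and complete broadcast histories of the players it exposed;
- the broadcasts of previously exposed players, the feedback, and any control bits.

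In Section 7.2 we associate with $R$, by induction on time, a distribution $\nu_R$ on broadcast histories of a single player. Given $R$, hidden player $i$ broadcasts next with probability $q_i=q(x_i)$. Define
$$g(q)=\frac1{1-(1-z)q},\qquad G=\prod_ig(q_i),\qquad V=\sum_i\big(g(q_i)-1\big),$$
where $i$ ranges over the hidden players. Note that $1\le1+V\le G$.

**The strategy.** The next slot has one of three types.

- It is *overloaded* if $N\,\mathbb E_{\nu_R}[q]>M$.
- Otherwise it is *exceptional* if $G>\delta^{-1/2}$.
- Otherwise it is *regular*.

Overloaded and exceptional slots are left clear, and are disclosed exactly when at most one hidden player broadcasts. A regular slot is left clear with probability $\delta G$. If it is clear and $k$ hidden players broadcast, it is disclosed with probability $\pi_k$.

Let $u$ denote the probability that the slot is clear. Always $u\ge\delta$. A hidden player that succeeds is exposed, so all hidden players are still present. An undisclosed slot is always noisy.

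### 7.2 A Reference Measure with Independent Players

The state $(R,x)$ determines all earlier states. Its probability $P(R,x)$ is thus a product of transition probabilities. We define a measure $Q$, not necessarily of mass one, by replacing these with reference weights.

Let $a$ be the vector of the hidden players' next actions, $k$ its number of broadcasts, and $p(a)=\prod_iq_i^{a_i}(1-q_i)^{1-a_i}$. Every entry of the following table is to be multiplied by $p(a)$.

| Type | Disclosed | True probability | Reference weight |
|---|---|---|---|
| overloaded | yes | $\mathbf 1[k\le1]$ | $\mathbf 1[k\le1]$ |
| overloaded | no | $\mathbf 1[k\ge2]$ | $1$ |
| exceptional | yes | $\mathbf 1[G>\delta^{-1/2}]\,\mathbf 1[k\le1]$ | $\delta^2G^4\,\mathbf 1[k\le1]$ |
| exceptional | no | $\mathbf 1[G>\delta^{-1/2}]\,\mathbf 1[k\ge2]$ | $\delta^2G^4$ |
| regular | yes | $\mathbf 1[G\le\delta^{-1/2}]\,\delta G\pi_k$ | $\delta G\pi_k$ |
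| regular | no | $\mathbf 1[G\le\delta^{-1/2}]\,(1-\delta G\pi_k)$ | $e^{-\delta(1+V)}$ |

The first two rows apply if $R$ makes the slot overloaded. Otherwise the last four apply, so $Q$ gives weight to both remaining types whatever the value of $G$.

The law of the third item in the new record entry is determined by the rest of the record. Indeed, the exposed players' histories are known, an undisclosed slot is noisy, and a disclosed slot is clear with known broadcasters. We use this same law in $P$ and $Q$. After the construction stops, both measures freeze the state. Every transition of positive probability has positive reference weight.

Fix the new record entry. Each reference weight is then a constant times $\prod_i\phi(x_i,a_i)$, taken over the players that remain hidden, with the same $\phi$ for all of them. By induction,
$$Q(R,x)=Q(R)\prod_{i\text{ hidden}}\nu_R(x_i)\tag{4}$$
for some probability distribution $\nu_R$, where $Q(R)=\sum_xQ(R,x)$. This defines $\nu_R$ whenever $Q(R)>0$. There is no circularity, since $\nu_R$ is used only to classify the following slot.

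We will twice use the identity
$$G\sum_ap(a)\pi_k=1+V.\tag{5}$$
The sum is the probability that at most one of several independent events occurs, where event $i$ has probability $(1-z)q_i$. None occurs with probability $1/G$, and only event $i$ occurs with probability $(g(q_i)-1)/G$. This proves (5).

**Lemma 7.** *Let $\ell$ be the logarithm of the ratio of the true probability of the next transition to its reference weight. From any state, $\mathbb E_P[\ell]\le\sqrt\delta\,u$.*

*Proof.* In overloaded and exceptional slots $\ell\le0$. In a regular slot $u=\delta G\le\sqrt\delta$, and $\ell=0$ if the slot is disclosed. Using $(1-s)\ln(1-s)\le-s+s^2$ and then (5),
$$\begin{aligned}\mathbb E_P[\ell]&=\sum_ap(a)(1-u\pi_k)\big(\ln(1-u\pi_k)+\delta(1+V)\big)\\&\le-u\sum_ap(a)\pi_k+u^2+\delta(1+V)=u^2.\qquad∎\end{aligned}$$

### 7.3 Counting Clear Slots

Give each slot a *score*. An undisclosed slot scores $0$. A disclosed regular slot scores $f(k)$. Any other disclosed slot scores $k$. By (3), from any state,
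$$\mathbb E_P[\text{score}]\ge\mathbb E_P[\text{number of players exposed}]-\lambda u.\tag{6}$$
Let $b=1$ for an overloaded slot and $b=\delta$ otherwise, so that $b\le u$. Both $b$ and the score are determined by the record.

**Lemma 8.** *Fix a record $R$ at which the construction has not stopped, and draw the $x_i$ independently from $\nu=\nu_R$. Then*
$$\mathbb E_\nu\sum_{\text{transitions}}(\text{reference weight})\cdot e^{\theta\cdot\text{score}}\le1+\theta\eta b .$$

*Proof.* Suppose the slot is overloaded. Under $\nu$ and $p$, the count $k$ is binomial with mean above $M$. By Lemma 1 the left side is at most $1+e\cdot3e^{-M/2}\le1+\theta\eta$.

Now suppose it is not overloaded. Convexity gives $g(q)^4\le1+q/z^4$, so $\mathbb E_\nu[G^4]\le\Gamma$. The two exceptional rows contribute at most $4\delta^2\Gamma$. By (5), the two regular rows contribute
$$\mathbb E_\nu\big[e^{-\delta(1+V)}+\delta(1+V)\big]+\delta\sum_{k\le r}c_k\pi_k\big(e^{\theta f(k)}-1\big),\tag{7}$$
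where
$$c_k=\mathbb E_\nu\Big[G\sum_{|a|=k}p(a)\Big]=\binom Nk\big(\mathbb E_\nu[qg(q)]\big)^k\big(\mathbb E_\nu[(1-q)g(q)]\big)^{N-k}.$$
The first term of (7) is at most $1+\delta^2\Gamma$. We show that the second is nonpositive. The total is then at most $1+5\delta^2\Gamma\le1+\theta\eta\delta$, as required.

Use $e^s-1\le s+s^2$ for $|s|\le1$, together with $\theta F^2\le\eta$ and (1). This gives
$$\sum_{k\le r}c_k\pi_k\big(e^{\theta f(k)}-1\big)\le\theta\sum_{k\le r}c_k(k\pi_k-\lambda+\eta)\le\theta\Big(c_1-(\lambda-2\eta)\sum_{k\le r}c_k\Big).\tag{8}$$
If $c_0=0$, all these $c_k$ vanish, because $N>r$. Otherwise let $y=c_1/c_0$. For $k\le r$,
$$\frac{c_k}{c_0}=\binom Nk\Big(\frac yN\Big)^k\ge\Big(1-\frac{r^2}N\Big)\frac{y^k}{k!}.$$
Bernoulli's inequality $y^k\ge1+k(y-1)$ gives $\sum_{k\le r}y^k/k!\ge y\sum_{j<r}1/j!$. Therefore
$$\sum_{k\le r}c_k\ge c_1\Big(1-\frac{r^2}N\Big)\sum_{j<r}\frac1{j!}.$$
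By (2), the right side of (8) is nonpositive. ∎

*Proof of Theorem 3.* Fix $T$. All sums below range over those of the first $T$ slots that precede the stop. Let $U$ count the clear ones, so that $\mathbb E[U]=\mathbb E\sum_tu_t$. Let $X$ count the players they expose, and put
$$Y=\theta\sum_t(\text{score}_t-\eta b_t).$$

The partial sums of $Y$ depend only on the record. So (4), Lemma 8 and induction on $T$ give $\sum_{R,x}Q(R,x)e^Y\le1$. Restricting to the support of $P$ and applying Jensen's inequality,
$$1\ge\mathbb E_P\exp\Big(Y-\sum_t\ell_t\Big)\ge\exp\mathbb E_P\Big[Y-\sum_t\ell_t\Big].$$
By (6) and Lemma 7, it follows that
$$\theta\big(\mathbb E[X]-(\lambda+\eta)\mathbb E[U]\big)\le\sqrt\delta\,\mathbb E[U]\le\theta\eta\,\mathbb E[U].$$
Thus $\mathbb E[X]\le(1/e+5\eta)\mathbb E[U]$, which implies $\mathbb E[U]\ge(e-\gamma)\mathbb E[X]$.

Let $T\to\infty$. If $\mathbb E[U]$ diverges, we are done. Otherwise the construction stops almost surely, because $u_t\ge\delta$. At that point $X>n-K$. Every slot counted by $U$ has at least $K$ players present. ∎

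*Proof of Corollary 1.* Theorem 1 gives $\alpha(\varepsilon)\le e+8\varepsilon$. For the converse, fix $\gamma$ and take $\varepsilon<\delta$. We may enlarge $K$ to at least $K_0$. Against the adversary of Theorem 3, write $A_T^K=U'+J_T$, where $U'$ counts clear slots. Then $\mathbb E[J_T]\le\mathbb E[U']/\delta$, so the assumed bound gives
$$(1-\varepsilon/\delta)\,\mathbb E[U']\le\alpha n+o(n).$$
Letting $T$ and then $n$ tend to infinity yields $\alpha\ge(1-\varepsilon/\delta)(e-\gamma)$. Now let $\varepsilon\to0$ and then $\gamma\to0$. ∎

## 8 The Power of Jamming without Collision Detection

We return to the feedback of [4]. Players learn only whether each slot was a success, and packets carry no control bits. The players are not told the batch size.

**Theorem 4.** *Fix $\kappa\in(0,1/2)$, let $n$ be sufficiently large, and put $T=\lfloor\kappa^2n\ln\ln n/100\rfloor$. For every protocol without collision detection, some adversary injects one batch of expected size at most $n$ and ensures that*

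- *$\mathbb E[J_T]\le(1+\kappa)T/2$;*
- *with probability at least $1-\kappa$, at least $\sqrt n$ players remain after slot $T$.*

Given $\beta<2$, choose $\kappa$ with $1-\kappa>\beta(1+\kappa)/2$. For every fixed $K$, the theorem then gives
$$\mathbb E[A_T^K]-\beta\,\mathbb E[J_T]=\Omega(n\log\log n).$$
So the constant $2$ in Theorem 2 is optimal.

**Two executions with the same feedback.** Put $L=(\ln n)^{1/4}$ and $m=ne^{-L}$. Represent a player's random bits by a uniform seed in $[0,1]$. The *large batch* has $n$ players. The seeds of the *small batch* form a Poisson process $\omega$ of intensity $m$.

Given the earlier feedback, let $X_t\subseteq[0,1]$ be the set of seeds that broadcast in slot $t$, with $X_s$ removed for each earlier success $s$. A player has left exactly when its seed lies in one of these *success sets*. The broadcasters in slot $t$ are therefore exactly the original players with seeds in $X_t$.

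We build both executions together. Let $H_t$ consist of the common feedback and the large batch's broadcasts through slot $t$. Given $H_{t-1}$, let $\sigma'_t$ be the probability that the large batch has exactly one broadcaster, and let $\sigma_t=\Pr[\omega(X_t)=1\mid H_{t-1}]$. Set
$$s_t=(1-\kappa)\min(\sigma_t,\sigma'_t),\qquad u_t=s_t/\sigma_t,\qquad u'_t=s_t/\sigma'_t,$$
reading $0/0$ as $1-\kappa$.

The small batch's slot is clear with probability $u_t$, and its outcome determines the feedback. We then sample the large batch's slot as one that is clear with probability $u'_t$, conditioned on giving that feedback, using fresh randomness. Given $H_{t-1}$, both slots have success probability $s_t$. Each side therefore has the law of a true execution. The large batch's adversary observes $H_{t-1}$, and the small batch's adversary simulates it from the feedback.

Since $\max(u_t,u'_t)=1-\kappa$, the two adversaries together jam at most $(1+\kappa)T$ slots in expectation. It suffices to show that both batches survive.

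Define
$$\rho_t(x)=\prod_{s\le t:\ x\in X_s,\ \omega(X_s)=0}(1-u_s).$$
The next lemma says that seed $x$ remains plausible in the small batch as long as $\rho_t(x)$ is not too small.

**Lemma 9.** *Let $S$ be determined by $H_t$ and disjoint from the success sets through slot $t$. For every $k\ge0$,*
$$m\,\mathbb E\Big[\mathbf 1[\omega(S)=k]\int_S\rho_t\ \Big|\ H_t\Big]\le(k+1)\Pr[\omega(S)=k+1\mid H_t].$$

*Proof.* For fixed $H_t$, the likelihood $\Lambda(\omega)=\Pr[H_t\mid\omega]$ is proportional to
$$\prod_{\text{successes }s}\mathbf 1[\omega(X_s)=1]\prod_{\text{other }s}\big(1-u_s\mathbf 1[\omega(X_s)=1]\big).$$
Adding a point $x\in S$ leaves the first product unchanged. It lowers a factor of the second only if $x\in X_s$ and $\omega(X_s)=0$. Thus $\Lambda(\omega+x)\ge\rho_t(x)\Lambda(\omega)$. Apply the Mecke formula to $F(\omega)=\mathbf 1[\omega(S)=k+1]\Lambda(\omega)$. ∎

The protocol may find regions in which the large batch is unusually sparse. We discard these regions. Let $B_0=\emptyset$ and $\mu_t=n|X_t\setminus B_{t-1}|$. Call slot $t$ *sparse* if $\mu_t\ge L$ and the large batch's contention is at most $\mu_t/2$. This is determined by $H_{t-1}$. Put $B_t=B_{t-1}\cup X_t$ if slot $t$ is sparse or a success, and $B_t=B_{t-1}$ otherwise.

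**Lemma 10.** $\mathbb E|B_T|=o(1)$.

*Proof.* There are at most $n/L$ sparse slots. The number of successes is at most the size of the small batch. So it has mean at most $m$, and it is at most $n/L$ with probability $1-o(1)$.

The set $B_T$ is determined by which slots are successes and which are sparse. With probability $1-o(1)$, it therefore belongs to a fixed family of at most
$$(eTL/n)^{2n/L}=e^{o(n)}$$
sets.

Work in the true execution of the large batch, and let $Z$ count its seeds in $B_T$. Hoeffding's inequality and a union bound over the family give
$$\mathbb E[Z]\ge n\,\mathbb E|B_T|-o(n).$$
On the other hand, every seed in $B_T$ broadcast in a success or in a sparse slot. Hence
$$\mathbb E[Z]\le m+\mathbb E\sum_{t\text{ sparse}}\frac{\mu_t}2\le m+\frac n2\,\mathbb E|B_T| .$$
Since $m=o(n)$, the lemma follows. ∎

Let $y_t(x)=-\ln\rho_t(x)$, and define
$$\Psi_t=\int_{[0,1]\setminus B_t}\ln\big(1+y_t(x)/L\big)\,dx .$$

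**Lemma 11.** $\mathbb E[\Psi_T]\le6T/(\kappa n)$.

*Proof.* We have $\Psi_0=0$, and enlarging $B_t$ cannot increase $\Psi_t$. So $\Psi$ can increase only in a non-sparse slot with $\omega(X_t)=0$. Since $-\ln(1-u_t)\le u_t/\kappa$, the increase in a non-sparse slot is at most
$$\frac{u_t}\kappa\,\mathbf 1[\omega(X_t)=0]\int_{X_t\setminus B_{t-1}}\frac{dx}{L+y_{t-1}(x)}.$$
Seeds with $L+y_{t-1}(x)\ge\mu_t/4$ contribute at most $4/(\kappa n)$.

Other seeds can exist only if $\mu_t>4L$. As the slot is not sparse, the large batch then has contention above $\mu_t/2$, and Lemma 1 gives $s_t\le2e^{-\mu_t/4}$. For these seeds,
$$\frac1{L+y_{t-1}(x)}\le1\le e^{\mu_t/4-L}\rho_{t-1}(x).$$
Apply Lemma 9 at time $t-1$ with $S=X_t$ and $k=0$. Given $H_{t-1}$, the expected contribution of these seeds is at most
$$\frac{e^{\mu_t/4-L}\,u_t\sigma_t}{\kappa m}=\frac{e^{\mu_t/4-L}\,s_t}{\kappa m}\le\frac{2e^{-L}}{\kappa m}=\frac2{\kappa n}.$$
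Sum over $t$. ∎

*Proof of Theorem 4.* Let $S=[0,1]\setminus B_T$. Where $y_T>\sqrt{\ln n}$, the integrand of $\Psi_T$ is at least $\frac14\ln\ln n$. By Lemma 11, this part of $S$ has expected measure at most $\kappa/4$. Its measure thus exceeds $1/2$ with probability at most $\kappa/2$. By Lemma 10, $|B_T|\le1/4$ with probability $1-o(1)$.

So on an event $\mathcal E$ of probability at least $1-\kappa/2-o(1)$,
$$m\int_S\rho_T\ge D,\qquad\text{where }D=\frac m4e^{-\sqrt{\ln n}}=n^{1-o(1)}.$$
By Lemma 9,
$$\Pr[\mathcal E\text{ and }\omega(S)<\sqrt n]\le\sum_{k<\sqrt n}\frac{k+1}D\Pr[\omega(S)=k+1]\le\frac{\sqrt n+1}D=o(1).$$
Players with seeds in $S$ have not succeeded. Hence the small batch retains at least $\sqrt n$ players with probability at least $1-\kappa$.

The large batch has the same number of successes, so it retains at least $n/2$ players with probability $1-o(1)$. Take whichever of the two adversaries jams less in expectation. ∎
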